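\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{re}[theorem]{Remark}
\newenvironment{remark}{\begin{re}\em}{\end{re}}
\newcommand\proof{\noindent{\bf Proof.\ }}
\newcommand\qed{\hspace*{\fill}Q.E.D.\par\medskip}
\newcommand\rat{{\mathbb Q}}
\newcommand\real{{\mathbb R}}
\newcommand\comp{{\mathbb C}}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\sing}{Sing}

\begin{document}
\title{Kodaira Dimension of Subvarieties\\ via a Transversal Slice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
This note gives a short proof of a theorem of Peternell, Schneider and Sommese, which bounds the Kodaira dimension of a variety $X$ in terms of a subvariety $A$. The model is easy addition: a general fiber $A$ of a fibration $X\to Y$ satisfies $\kappa(X)\le\kappa(A)+\dim Y$. Their theorem replaces the fibration by semipositivity of the normal bundle.

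\begin{theorem}[{\cite[Theorem 0.1]{PSS}}]\label{main}
Let $A$ be a connected compact submanifold of a projective manifold $X$, with normal bundle $N$. Each of the following hypotheses implies
$$\kappa(X)\le\kappa(A)+\cod_XA.$$
\begin{enumerate}
\item $S^pN$ is generically spanned by global sections for some $p\ge1$.
\item $N$ is nef, and contractions and flips lead from $A$ to a good minimal model.
\item $N$ is nef and $\dim A\le3$.
\item $A$ is a divisor, $N$ is pseudo-effective, and contractions and flips lead from $A$ to a good minimal model.
\end{enumerate}
\end{theorem}

The theorem is extended in \cite{PSS} to singular varieties and to weaker positivity assumptions. Our proof covers this extension as well; see (\ref{normal}).

The original proof counts sections. A linear bound on the order of vanishing along $A$ gives
$$h^0(tK_X)\le\sum_{k=0}^{ct}h^0(S^kN^*\otimes tK_X|_A).$$
In the nef case the summands are estimated, uniformly in $k$ and $t$, by an induction over infinitesimal neighborhoods, after the sheaves have been transported to the minimal model \cite[3.8--3.10]{PSS}. Uniruled $A$ is treated by a separate argument. Kopp \cite{Kopp1,Kopp2} gave a second proof. He replaces the displayed inequality by one derived from divisorial valuations, and uses \cite[3.8--3.10]{PSS} for the nef case.

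We need no bound on the order of vanishing and no uniform estimate, because we work with a single pluricanonical form. Suppose that $\kappa(X)>\kappa(A)+\cod_XA$, say with $\kappa(A)\ge0$. Take a general subvariety $S\subset A$ of dimension $\kappa(A)$, and extend it in the directions transversal to $A$ to a slice $T\subset X$. Since $\dim T<\kappa(X)$, some pluricanonical form on $X$ vanishes on $T$. Its leading term along $A$ is a nonzero map $N^{\otimes m}\to\omega_A^t$ which vanishes on $S$. In case (1) this is ruled out by evaluating on global sections, and in the other cases by taking degrees on one curve.

The expansion along $A$ and the degree argument on a curve come from \cite[2.1, 3.4]{PSS}. Detecting the Kodaira dimension by restriction to a subvariety is also a known idea: see \cite[V.2.11]{Na} and the Nakayama subvarieties of \cite{CHPW}. What appears to be new is the passage from $S$ to $T$, which removes the counting. No result of \cite{PSS} is used. As in that paper, case (3) relies on the minimal model program and abundance in dimension three.

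We allow $X$ and $A$ to be non-compact, and $A$ to be locally closed. Passing to a minimal model then amounts to shrinking $A$.

\section{Preliminaries}
Varieties are irreducible and quasi-projective over $\comp$, subvarieties are locally closed, and sections are algebraic. An open subset is {\em big} if its complement has codimension at least $2$. A section of a vector bundle {\em vanishes on} $S$ if it is zero at every point of $S$. A {\em multisection} of a dominant morphism $V\to Z$ is a subvariety of dimension $\dim Z$ which dominates $Z$. One always exists: take the closure of a closed point of the generic fiber.

Let $V$ be smooth. A {\em pluricanonical form} is a nonzero section of $\omega_V^t$ for some $t\ge1$. If there is none, then $\kappa(V)=-\infty$. Otherwise the ratios of forms of equal degree, together with $0$, make up a subfield $Q(V)\subset\comp(V)$, and $\kappa(V)$ is its transcendence degree over $\comp$. For normal $V$ we put $\kappa(V)=\kappa(V_{\rm reg})$. This number does not change on passing to a big open subset. For normal projective $V$ it is the order of growth of $h^0(tK_V)$ (see \cite[II.3.7]{Na} or \cite[\S1.1]{Kopp2}), so it agrees with the arithmetic Kodaira dimension of \cite{PSS}. It is a birational invariant of projective varieties with terminal singularities.

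\begin{lemma}\label{test}
Let $V$ be a smooth variety with $\kappa(V)\ge0$. Then $\kappa(V)$ is the least dimension of a subvariety $S\subset V$ on which no pluricanonical form vanishes.
\end{lemma}
\proof If no form vanishes on $S$, then $s/s'\mapsto (s|_S)/(s'|_S)$ embeds the field $Q(V)$ in $\comp(S)$. Hence $\kappa(V)\le\dim S$.

Conversely, write $Q(V)=\varphi^*\comp(Z)$ for a dominant rational map $\varphi:V\dashrightarrow Z$, and fix a form $s_0$ of degree $t_0$. On the open set where $\varphi$ is defined and $s_0\ne0$, choose a multisection $S$ of $\varphi$. If $s$ is a form of degree $t$, then $s^{t_0}=s_0^t\,\varphi^*g$ with $0\ne g\in\comp(Z)$. So $s$ is nonzero at a general point of $S$. \qed

The next lemma is a standard variant of one in \cite[\S6]{Mu}.

\begin{lemma}\label{join}
Let $U$ be a big open subset of a projective variety $F$ of dimension $d\ge1$. Any two points $x,y\in U$ lie on an irreducible compact curve $C\subset U$.
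\end{lemma}
\proof If $d=1$, take $C=F=U$. Otherwise blow up $\{x,y\}$ and intersect $d-1$ general very ample divisors. By Bertini's theorem the result is an irreducible curve. It misses the preimage of $F\setminus U$, which has dimension at most $d-2$. It meets the fibers over $x$ and $y$, which have dimension $d-1$, in nonempty finite sets. Let $C$ be its image. \qed

We use the following terms from minimal model theory. All varieties in them are normal and projective.
\begin{enumerate}
\item A {\em birational contraction} $V\dashrightarrow V'$ is a map sending an open subset of $V$ isomorphically onto a big open subset of $V'$. Any sequence of divisorial contractions and flips is one.
\item A {\em good minimal model} is a $\rat$-factorial terminal variety $V'$ with $K_{V'}$ semiample. A multiple of $K_{V'}$ then defines a surjection $f:V'\to Z$ with connected fibers, such that $\dim Z=\kappa(V')$ and $K_{V'}\cdot C=0$ for all curves $C$ in fibers.
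\item A {\em Mori fiber space} is in particular a surjection $f:V'\to Z$ with connected fibers, such that $V'$ is $\rat$-factorial, $\dim Z<\dim V'$, and $K_{V'}\cdot C<0$ for all curves $C$ in fibers.
\end{enumerate}
The following result is needed only for the case $\dim A\le3$.

\begin{theorem}[{\cite{Mo,Mi,Ka}; see also \cite{KM}}]\label{three}
A projective variety of dimension at most $3$ with terminal singularities has a birational contraction to a good minimal model or to a Mori fiber space.
\end{theorem}

\section{The basic lemma}
All cases of the theorem rest on the following statement, which assumes no positivity.

\begin{lemma}\label{basic}
Let $X$ be a smooth variety with $\kappa(X)\ge0$, and let $A$ be a smooth subvariety of codimension $r$ with normal bundle $N$. Then for some $m\ge0$ and $t\ge1$ there is a nonzero homomorphism
$$\sigma:N^{\otimes m}\longrightarrow\omega_A^t.$$
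If $S\subset A$ is a subvariety with $\dim S+r<\kappa(X)$, then $m,t$ and $\sigma$ can be chosen so that $\sigma$ vanishes on $S$.
\end{lemma}
\proof Let $s$ be a pluricanonical form of degree $t$ on $X$, and let $k\ge0$ be its order of vanishing along $A$. The class of $s$ modulo ${\cal I}_A^{k+1}$ is a nonzero section of $S^kN^*\otimes\omega_X^t|_A$. By adjunction this bundle is
$$S^kN^*\otimes(\det N^*)^t\otimes\omega_A^t\ \subset\ (N^*)^{\otimes(k+rt)}\otimes\omega_A^t.$$
This gives $\sigma$, with $m=k+rt$.

Now let $S$ be given. At a smooth point $x$ of $S$ choose regular functions $z_1,\dots,z_r,w_1,\dots,w_a$ which are local coordinates on $X$ and for which, near $x$,
$$A=\{z=0\},\qquad S=\{z=0,\ w_1=\dots=w_e=0\}.$$
Let $T$ be the component of $\{w_1=\dots=w_e=0\}$ through $x$. Then $\dim T=\dim S+r<\kappa(X)$, so by (\ref{test}) we may choose $s$ to vanish on $T$. Trivialize $\omega_X$ near $x$ and expand
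$$s=\sum_{|\alpha|\ge k}c_\alpha(w)\,z^\alpha .$$
Since $s$ vanishes on $T$, every $c_\alpha$ vanishes for $w_1=\dots=w_e=0$. The $c_\alpha$ with $|\alpha|=k$ are the components of $\sigma$. Thus $\sigma$ vanishes on $S$ near $x$, and hence on all of the irreducible variety $S$. \qed

\section{$\rat$-effective and almost nef bundles}
Let $E$ be a vector bundle on a variety $V$. As in \cite{PSS}, it is {\em $\rat$-effective} if some $S^pE$, $p\ge1$, is spanned by global sections on a dense open set.

The bundle $E$ is nef on a compact curve $C\subset V$ if and only if, for every finite map $\nu$ from a smooth curve onto $C$, all line bundle quotients of $\nu^*E$ have nonnegative degree. Tensor products of nef bundles are nef. For these two facts see \cite[6.1.18, 6.2.12]{La}. Following \cite{DPS}, we call $E$ {\em almost nef} if it is nef on every irreducible compact curve not contained in a fixed countable union of proper closed subsets. This property passes to open subsets.

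\begin{lemma}\label{examples}
The bundle $E$ is almost nef in each of the following cases:
\begin{enumerate}
\item $E$ is nef;
\item $V$ is projective and $E$ is a pseudo-effective line bundle;
\item $S^pE\cong G\otimes B$ for some $p\ge1$, a generically spanned bundle $G$ and a nef bundle $B$.
\end{enumerate}
\end{lemma}
\proof (1) is clear. In (2) the class of $E$ is a limit of classes of effective divisors $D_j$ with real coefficients, so $E\cdot C\ge0$ unless $C$ lies in the support of some $D_j$. In (3) let $C$ meet the open set where $G$ is spanned. Every line bundle quotient of $\nu^*G$ has a nonzero section, so $G$ is nef on $C$, and hence so is $S^pE$. A line bundle quotient $M$ of $\nu^*E$ gives a quotient $M^p$ of $\nu^*S^pE$, so $\deg M\ge0$. \qed

Each of the two positivity conditions restricts the zeros of a map such as the one in (\ref{basic}).

\begin{lemma}\label{zeros}
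Let $L$ be a line bundle on $V$, and let $\sigma:E^{\otimes m}\to L$ be a nonzero homomorphism.
\begin{enumerate}
\item If $E$ is $\rat$-effective, then a positive power of $L$ has a nonzero section which vanishes wherever $\sigma$ does.
\item Let $C$ be an irreducible compact curve on which $E$ is nef and $\sigma$ is not identically zero. Then $L\cdot C\ge0$, and $L\cdot C>0$ if $\sigma$ has a zero on $C$.
\end{enumerate}
\end{lemma}
\proof (1) Let $S^pE$ be generically spanned, and regard it as the bundle of symmetric tensors in $E^{\otimes p}$. After reordering the factors, $\sigma^{\otimes p}$ restricts to a map
$$\tau:(S^pE)^{\otimes m}\to L^p,\qquad v_1^p\otimes\dots\otimes v_m^p\mapsto\sigma(v_1\otimes\dots\otimes v_m)^p,$$
which has the same zeros as $\sigma$. Its source is generically spanned, so some global section has nonzero image under $\tau$.

(2) On the normalization $\nu$ of $C$ the image of $\nu^*\sigma$ is $\nu^*L(-D)$, where $D\ge0$ is the divisor of zeros of $\nu^*\sigma$. It is a quotient of the nef bundle $\nu^*E^{\otimes m}$, so $L\cdot C\ge\deg D$. \qed

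\section{Main Results}
In the next two theorems $X$ is a smooth variety, and $A$ is a smooth subvariety of codimension $r$ with normal bundle $N$.

\begin{theorem}\label{effective}
If $N$ is $\rat$-effective, then $\kappa(X)\le\kappa(A)+r$.
\end{theorem}
\proof We may assume $\kappa(X)\ge0$. Then $\kappa(A)\ge0$ by (\ref{basic}) and (\ref{zeros})(1). By (\ref{test}) there is a subvariety $S\subset A$ of dimension $\kappa(A)$ on which no pluricanonical form of $A$ vanishes. If $\dim S+r<\kappa(X)$, then (\ref{basic}) and (\ref{zeros})(1) produce a form which does. \qed

\begin{theorem}\label{nef}
Assume that $N$ is almost nef, and that $A$ is isomorphic to a big open subset of a normal projective variety $A'$ with $K_{A'}$ $\rat$-Cartier. Let $f:A'\to Z$ be a surjective morphism with connected fibers.
\begin{enumerate}
\item If $K_{A'}\cdot C\le0$ for all curves $C$ in fibers of $f$, then $\kappa(X)\le\dim Z+r$.
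\item If $K_{A'}\cdot C<0$ for all such curves and $\dim Z<\dim A$, then $\kappa(X)=-\infty$.
\end{enumerate}
\end{theorem}
\proof Since $\kappa(X)\le\dim A+r$, we may assume $\dim Z<\dim A$ in both cases. Let $S\subset A$ be a multisection of $f|_A$, and suppose that the conclusion fails. Then (\ref{basic}) gives a nonzero map $\sigma:N^{\otimes m}\to\omega_A^t$, which in case (1) vanishes on $S$.

Take a very general point $y\in A$. Then $\sigma(y)\ne0$, and $N$ is nef on every irreducible compact curve in $A$ through $y$. The fiber $F$ of $f$ through $y$ is a general fiber. So it is normal and connected, hence irreducible, it contains a point $x\in S$, and $F\cap A$ is big in $F$. By (\ref{join}) there is an irreducible compact curve $C\subset F\cap A$ through $x$ and $y$. Now (\ref{zeros})(2) gives $K_{A'}\cdot C\ge0$, and in case (1) it gives $K_{A'}\cdot C>0$ because $\sigma(x)=0$. In both cases this contradicts the hypothesis. \qed

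It remains to put the hypotheses of \cite{PSS} in this form. A {\em normal pair} $(X,A)$ consists of a normal variety $X$ and a normal subvariety $A$ with $\cod_A(A\cap\sing X)\ge2$, which are big open subsets of normal projective varieties $\overline X$ and $\overline A$ respectively. Then $A_0=A_{\rm reg}\cap X_{\rm reg}$ is big in $\overline A$. We write $N$ for the normal bundle of $A_0$ in $X_{\rm reg}$.

\begin{theorem}\label{normal}
A normal pair $(X,A)$ satisfies $\kappa(X)\le\kappa(A)+\cod_XA$ in each of the following cases:
\begin{enumerate}
\item $N$ is $\rat$-effective;
\item $N$ is almost nef on a big open subset $A_1\subset A_0$, the singularities of $\overline A$ are terminal, and either $\overline A$ has a birational contraction to a good minimal model or $\dim A\le3$.
\end{enumerate}
\end{theorem}
\proof (1) Apply (\ref{effective}) to $A_0\subset X_{\rm reg}$.

(2) By hypothesis or by (\ref{three}), some open set $U\subset\overline A$ is isomorphic to a big open subset of a variety $A'$ which is a good minimal model or a Mori fiber space. As $U\cap A_1$ is big in $U$, it is still big in $A'$. Apply (\ref{nef}) to the subvariety $U\cap A_1\subset X_{\rm reg}$. For a good minimal model we have $\dim Z=\kappa(A')=\kappa(A)$, and (\ref{nef})(1) is the desired inequality. For a Mori fiber space, (\ref{nef})(2) gives $\kappa(X)=-\infty$. \qed

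\noindent{\bf Proof of Theorem \ref{main}.} Case (1) is (\ref{effective}). In cases (2), (3) and (4) the bundle $N$ is almost nef by (\ref{examples}), so (\ref{normal})(2) applies. \qed

\begin{remark}
If the normal sheaf is $\real$-effective in the sense of \cite{PSS}, then $N$ satisfies (\ref{examples})(3) on a big open subset. So (\ref{normal}) also contains the singular versions \cite[4.1, 4.3, 4.6, 4.9, 4.11]{PSS} of the main theorem.
\end{remark}

\begin{thebibliography}{CHPW}

\bibitem[CHPW]{CHPW} S.~R. Choi, Y. Hyun, J. Park, J. Won, Okounkov bodies associated to pseudoeffective divisors, J. London Math. Soc. 97 (2018), 170--195; arXiv:1508.03922.

\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell, M. Schneider, Pseudo-effective line bundles on compact K\"ahler manifolds, Internat. J. Math. 12 (2001), 689--741.

\bibitem[Ka]{Ka} Y. Kawamata, Abundance theorem for minimal threefolds, Invent. Math. 108 (1992), 229--246.

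\bibitem[KM]{KM} J. Koll\'ar, S. Mori, {\em Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem[Ko1]{Kopp1} T. Kopp, Kodaira--Iitaka dimension on a normal prime divisor, arXiv:0812.3454.

\bibitem[Ko2]{Kopp2} T. Kopp, Some inequalities for Kodaira--Iitaka dimension on subvarieties, arXiv:0910.4235.

\bibitem[La]{La} R. Lazarsfeld, {\em Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem[Mi]{Mi} Y. Miyaoka, On the Kodaira dimension of minimal threefolds, Math. Ann. 281 (1988), 325--332; Abundance conjecture for 3-folds: case $\nu=1$, Compositio Math. 68 (1988), 203--220.

\bibitem[Mo]{Mo} S. Mori, Flip theorem and the existence of minimal models for 3-folds, J. Amer. Math. Soc. 1 (1988), 117--253.

\bibitem[Mu]{Mu} D. Mumford, {\em Abelian Varieties}, Oxford University Press, 1970.

\bibitem[Na]{Na} N. Nakayama, {\em Zariski-decomposition and Abundance}, MSJ Memoirs 14, Mathematical Society of Japan, 2004.

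\bibitem[PSS]{PSS} T. Peternell, M. Schneider, A.~J. Sommese, Kodaira dimension of subvarieties, Internat. J. Math. 10 (1999), 1065--1079. Numbering as in arXiv:math/9804034.

\end{thebibliography}
\end{document}
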